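\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\SSp}{\operatorname{SS}}
\newcommand{\AC}{\operatorname{AC}}
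\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Wave front sets of representations are analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the wave front set and the singular spectrum of a Banach representation of a Lie group always coincide. As applications we compute this cone for unitary representations induced from algebraic subgroups, and we establish the orbit formula for all unitary representations of simply connected solvable groups of type I.
\end{abstract}

\maketitle

\section{Introduction}

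Let $G$ be a Lie group with Lie algebra $\gf$, and let $(\pi,V)$ be a strongly continuous representation of $G$ on a Banach space $V\neq 0$. For $v\in V$ and $\ell\in V'$ we write
$$m_{v,\ell}(X)=\ell(\pi(\exp X)v)\qquad(X\in\gf).$$
The singularities of these functions at the origin define two closed cones in $\gf^*$,
$$
\WF(\pi)=\overline{\{0\}\cup\bigcup_{v,\ell}\WF_0(m_{v,\ell})},\qquad
\SSp(\pi)=\overline{\{0\}\cup\bigcup_{v,\ell}\SSp_0(m_{v,\ell})}.
$$
Here $\WF_0$ and $\SSp_0$ are the fibers over $0$ of the smooth and of the analytic wave front set. For unitary $\pi$ the \emph{wave front set} $\WF(\pi)$ goes back to Howe \cite{Howe}. The \emph{singular spectrum} $\SSp(\pi)$ was introduced for compact groups by Kashiwara and Vergne \cite{KV}, applied to branching problems by Kobayashi \cite{Ko}, and defined for all unitary representations by Harris, He and \'Olafsson \cite{HHO}.

Clearly $\WF(\pi)\subset\SSp(\pi)$, and for a single function the corresponding inclusion is often strict. The question is whether nevertheless
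\begin{equation}\label{question}
\WF(\pi)=\SSp(\pi).
\end{equation}
This is known for compact groups \cite{KV,Howe}, and for those unitary representations of real reductive algebraic groups which are weakly contained in the regular representation \cite[Th.~1.2]{HHO}. In both cases the two cones are computed from the decomposition of $\pi$ into irreducibles. As far as we know, \eqref{question} has been open in general, even for unitary representations of reductive groups.

We compare both cones with a third one. Fix a Euclidean norm on $\gf$ and an orthonormal basis $X_1,\dots,X_n$. For $\xi\in\gf^*$ and a smooth vector $v\in V^\infty$ put $\xi_j=\xi(X_j)$ and
$$
\|\nabla_\xi v\|=\Big(\sum_{j=1}^n\|(d\pi(X_j)-i\xi_j)v\|^2\Big)^{1/2},\qquad
d_\pi(\xi)=\inf_{v\in V^\infty,\ \|v\|=1}\|\nabla_\xi v\|.
$$
Thus $d_\pi(\xi)$ measures how far $i\xi$ is from being a joint eigenvalue of $\gf$. To a function $d:\gf^*\to[0,\infty)$ we attach the cone
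$$\Cc(d)=\{\xi\in\gf^*\mid \liminf_{t\to\infty}d(t\xi)/t=0\}.$$
If $d$ is the distance to a set $S\subset\gf^*$, this is the asymptotic cone $\AC(S)$.

\begin{theorem}\label{main}
For every Banach representation $\pi$ of a Lie group,
$$\WF(\pi)=\SSp(\pi)=\Cc(d_\pi).$$
\end{theorem}

The theorem amounts to two assertions:
\begin{enumerate}[]
\item\emph{Smooth inclusion:} $\Cc(d_\pi)\subset\WF(\pi)$.
\item\emph{Analytic inclusion:} $\SSp(\pi)\subset\Cc(d_\pi)$.
\end{enumerate}
The first is Proposition \ref{smooth}. Consequences of the theorem for unique continuation and for analytic vectors are collected in Appendix \ref{appA}.

\subsection{The analytic inclusion}
We prove it in a quantitative form which is uniform in the representation. Fix a sufficiently small $r_0>0$ and let $M_\pi=\sup_{|X|\le r_0}\|\pi(\exp X)\|$.

\begin{theorem}\label{gauss}
There are constants $c,C>0$, independent of $\pi$, with the following property. If $\xi\neq0$ and $0<\delta\le1$ satisfy $d_\pi(\xi)\ge\delta|\xi|$, then
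$$
\Big\|\int_{|X|\le r_0}e^{-i\xi(X)-|\xi|\,|X-Y|^2}\,\pi(\exp X)\,dX\Big\|\le CM_\pi\,e^{-c\delta^2|\xi|}
$$
for all $Y\in\gf$ with $|Y|\le c\delta$.
\end{theorem}

\subsection{Induced representations}
Let $\tau$ be a unitary representation of a closed subgroup $H$. By \cite[Th.~1.1]{HHO}, the cone $\WF(\Ind_H^G\tau)$ contains all conjugates of the covectors whose restriction to $\hf$ lies in $\WF(\tau)$. Harris and Weich \cite{HW} showed that the closure of this set is the whole wave front set under a uniformity condition. Their result covers $L^2(G/H)$ when $G/H$ has an invariant measure. Such a formula cannot hold in general: it fails already for Whittaker characters, see Appendix \ref{appB}.

Theorem \ref{induced general} gives an upper bound for all $H$ and $\tau$, which is an equality for algebraic $H$. For finite dimensional $\tau$ it takes the following form. Let $i\lambda_1,\dots,i\lambda_k\in i\hf^*$ be the normalized traces of the irreducible constituents of $d\tau$, and put
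$$\Oc_\tau=\Ad^*(G)\{\eta\in\gf^*\mid \eta|_\hf\in\{\lambda_1,\dots,\lambda_k\}\}.$$

\begin{theorem}\label{induced}
If $\tau$ is finite dimensional, then
$$\WF(\Ind_H^G\tau)=\SSp(\Ind_H^G\tau)\subset\AC(\Oc_\tau).$$
Equality holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $G$ is a closed subgroup of $\GL(m,\R)$, and $H$ is open in the group of real points of an algebraic subgroup of $\GL(m)$.
\item All $\lambda_j$ vanish.
\end{enumerate}
In particular, for every closed subgroup $H$ both cones of the representation on the square integrable half-densities of $G/H$ are equal to $\overline{\Ad^*(G)\hf^\perp}$.
\end{theorem}

\subsection{The orbit formula}
The orbit method predicts that $\WF(\pi)$ is the asymptotic cone of the coadjoint orbits attached to the support of $\pi$ in the unitary dual. This expectation originates in \cite{KV,Howe}. It was confirmed for tempered representations of reductive groups in \cite{HHO}, and for nilpotent groups by Budde and Weich \cite{BW}. We prove it for the groups treated by Auslander and Kostant \cite{AK}. They include all exponential groups.

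\begin{theorem}\label{orbit}
Let $G$ be connected, simply connected, solvable and of type I. For $\sigma\in\widehat G$ let $\Oc_\sigma\subset\gf^*$ be the associated orbit. Then for every unitary representation $\pi$ of $G$
$$\WF(\pi)=\SSp(\pi)=\AC\Big(\bigcup_{\sigma\in\supp\pi}\Oc_\sigma\Big).$$
\end{theorem}

We do not address the orbit formula for the non-tempered dual of a reductive group.

\medbreak
Our approach to Theorem \ref{main} is suggested by the Paley-Wiener theorem of Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS}. They reach all analytic vectors of a Harish-Chandra module with compactly supported test functions. To a $K$-type of size $N$ they attach a truncated sine product $f_{N,R}$, whose exponential type does not depend on $N$ and which absorbs a polynomial of degree $N$. We use the same functions, with the frequency $\xi$ in place of the $K$-type. What has to be absorbed now is a product of $2N$ operators $d\pi(X_j)-i\xi_j$, with $N$ proportional to $|\xi|$. A lower bound for $d_\pi(\xi)$ is a single first order inequality, but it holds for all vectors and hence can be iterated. The multiplier permits $2N$ iterations within a fixed compact support, and each of them gains a factor $\frac12$.

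Several other ingredients have precedents. Cut-off functions with bounds up to a prescribed order go back to Ehrenpreis, and the iteration resembles the proof of microlocal analytic ellipticity in \cite[Sect.~8.4 and 8.6]{Ho}. Uniform boundedness is used as in \cite{Howe}, differentiation along stabilizers is the idea of \cite{HW}, and approximate joint eigenvectors are central in \cite{NV}. For exponential groups, Theorem \ref{orbit} is akin to the continuity results for variable groups in \cite{LL}, which we do not use.

\section{Preliminaries}

Lie groups are second countable. The basis $X_1,\dots,X_n$ identifies $\gf$ and $\gf^*$ with $\R^n$. Subalgebras carry the restricted norm, and $\hf^\perp\subset\gf^*$ is the annihilator of $\hf$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $G$, the norm and $r_0$.

We have $|d_\pi(\xi)-d_\pi(\eta)|\le|\xi-\eta|$. Hence $\Cc(d_\pi)$ is a closed cone containing $0$. For unitary $\pi$ the number $\|\nabla_\xi v\|$ is a Hilbert-Schmidt norm, so it does not depend on the orthonormal basis.

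\subsection{Wave front sets}
Let $u$ be a continuous function on $\gf$, and write $\widehat\varphi(\xi)=\int\varphi(X)e^{-i\xi(X)}dX$. We need two standard facts.

If a compact set $B\subset\gf^*\setminus\{0\}$ is disjoint from $\WF_0(u)$, there is a $\psi\in C_c^\infty(\gf)$, equal to $1$ near $0$, such that $\widehat{\psi u}(t\eta)$ decreases rapidly as $t\to\infty$, uniformly for $\eta\in B$. See \cite[Sect.~8.1]{Ho}.

A covector $\xi\ne0$ lies outside of $\SSp_0(u)$ if and only if for some $\epsilon>0$
\begin{equation}\label{FBI}
\int_{|X|\le r_0}e^{-it\eta(X)-t|\eta|\,|X-Y|^2}u(X)\,dX=O(e^{-\epsilon t})\qquad(t\to\infty),
\end{equation}
uniformly for $(Y,\eta)$ near $(0,\xi)$. See \cite[Sect.~6]{Sj}.

\subsection{Exponential coordinates}
We take $r_0$ so small that $\|\ad X\|\le\frac12$ for all $X\in\gf_\C$ with $|X|\le r_0$. On this complex ball we define bounded holomorphic functions $a_{jk}$ by
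$$\frac{\ad X}{e^{\ad X}-1}X_j=\sum_k a_{jk}(X)X_k.$$
Then $a_{jk}(0)=\delta_{jk}$, and for $v\in V^\infty$
$$d\pi(X_j)\pi(\exp X)v=\sum_ka_{jk}(X)\,\partial_k\big(\pi(\exp X)v\big).$$
Given a smooth function $\Phi:\gf\to\C$, and a continuous function $\varphi$ supported in $\{|X|\le r_0\}$, we put
$$T(\varphi)=\int\varphi(X)e^{-\Phi(X)}\pi(\exp X)\,dX.$$
This operator preserves $V^\infty$. If $\varphi$ is of class $C^1$, integration by parts gives
\begin{equation}\label{parts}
(d\pi(X_j)-i\xi_j)T(\varphi)v=T(D_j\varphi)v\qquad(v\in V^\infty),
\end{equation}
where
\begin{equation}\label{Dj}
D_j\varphi=-\sum_k\partial_k(a_{jk}\varphi)+b_j\varphi,\qquad b_j=\sum_ka_{jk}\partial_k\Phi-i\xi_j.
\end{equation}

\subsection{Weak equivalence}

\begin{lemma}\label{weak}
Let $\pi$ be unitary.
\begin{enumerate}[\rm(i)]
\item If $V_0\subset V$ is dense, then in the definition of $d_\pi$ it suffices to use multiples of the vectors $\pi(\varphi)v$ with $\varphi\in C_c^\infty(G)$ and $v\in V_0$.
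\item If $\pi$ is weakly equivalent to a family $(\pi_\alpha)$, then $d_\pi=\inf_\alpha d_{\pi_\alpha}$. In particular $d_\pi=\inf_{\sigma\in\supp\pi}d_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\pi(\varphi):V\to V^\infty$ is continuous. For smooth $v$ we have $\pi(\varphi)v\to v$ in $V^\infty$ along a Dirac sequence. This gives (i).

For $\varphi\in C_c^\infty(G)$ let $\varphi_j\in C_c^\infty(G)$ be the function with $\pi(\varphi_j)=(d\pi(X_j)-i\xi_j)\pi(\varphi)$ in all representations. Let $d\ge0$. By (i), we have $d_\pi(\xi)\ge d$ if and only if $\pi$ maps all the elements
$$\sum_j\varphi_j^**\varphi_j-d^2\,\varphi^**\varphi\in C^*(G)$$
to positive operators. This property depends only on the kernel of $\pi$ in $C^*(G)$, which is also the kernel of $\bigoplus_\alpha\pi_\alpha$. This gives (ii).
\end{proof}

\section{The smooth inclusion}

\begin{prop}\label{smooth}
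$\Cc(d_\pi)\subset\WF(\pi)$.
\end{prop}

\begin{proof}
Let $\xi\notin\WF(\pi)$. Choose $b\in C_c^\infty(\gf^*\setminus\WF(\pi))$ with $b(\xi)=1$, and put
$$\beta(X)=(2\pi)^{-n}\int b(\eta)e^{-i\eta(X)}d\eta,\qquad
T_t=\int_{|X|\le r_0}t^n\beta(tX)\pi(\exp X)\,dX.$$
Fix $v$ and $\ell$, and take a cut-off function $\psi$ for $u=m_{v,\ell}$ and $B=\supp b$. Since $\beta$ decreases rapidly,
$$\ell(T_tv)=(2\pi)^{-n}t^n\int b(\eta)\,\widehat{\psi u}(t\eta)\,d\eta+O(t^{-1})=O(t^{-1})\qquad(t\ge1).$$
The uniform boundedness principle yields $\|T_t\|=O(t^{-1})$.

Now let $v\in V^\infty$ be a unit vector. By differentiating $s\mapsto e^{-ist\xi(X)}\pi(\exp sX)v$ we find
$$\|\pi(\exp X)v-e^{it\xi(X)}v\|\le M_\pi|X|\,\|\nabla_{t\xi}v\|\qquad(|X|\le r_0).$$
Hence
$$\|T_t\|\ge\Big|\int_{|X|\le tr_0}\beta(X)e^{i\xi(X)}dX\Big|-\frac{d_\pi(t\xi)}{t}\,M_\pi\int|X|\,|\beta(X)|\,dX.$$
The first term on the right tends to $b(\xi)=1$. Therefore $\liminf d_\pi(t\xi)/t>0$.
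\end{proof}

\section{The multipliers}

For an integer $N\ge0$ and $R>0$ we recall from \cite[(8.1)]{GKKS} the entire function
$$f_{N,R}(z)=\prod_{j=N+1}^\infty\Big(1-\frac{R^2z^2}{j^2}\Big).$$
We need its ability to absorb polynomials in the following form.

\begin{lemma}\label{multiplier}
The function $f_{N,R}$ is the Fourier transform of a probability density $\beta_{N,R}$ supported in $[-\pi R,\pi R]$. The distributional derivatives of this density satisfy
$$\|\beta_{N,R}^{(j)}\|_{L^1(\R)}\le(N/R)^j\qquad(1\le j\le2N).$$
\end{lemma}

\begin{proof}
Let $\beta_{N,R}$ be the probability density which is a multiple of $\cos^{2N}(x/2R)$ on $[-\pi R,\pi R]$ and zero elsewhere. For $N\ge1$, differentiation shows that $\beta_{N,R}+(R/N)^2\beta_{N,R}''$ is a multiple of $\beta_{N-1,R}$. The factor is $1$, as both functions have integral $1$. Thus
$$(1-R^2z^2/N^2)\,\widehat\beta_{N,R}(z)=\widehat\beta_{N-1,R}(z).$$
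Since $\widehat\beta_{0,R}(z)=\sin(\pi Rz)/(\pi Rz)$, we obtain $\widehat\beta_{N,R}=f_{N,R}$.

On its support $\beta_{N,R}$ is a trigonometric polynomial of degree $N$ in $x/R$. It vanishes to order $2N$ at the end points, so the first $2N$ derivatives contain no boundary terms. The estimate is now Bernstein's inequality in $L^1$, see \cite[Ch.~X, Sect.~3]{Zy}.
\end{proof}

For $\varrho,\mu>0$ and an integer $l\ge0$ let $\Tc_l$ be the set of all $\varphi\in C^l(\R^n)$ with support in $[-\varrho,\varrho]^n$ and
$$|\partial^\alpha\varphi|\le\mu^{|\alpha|}\qquad(|\alpha|\le l).$$
These sets are convex and balanced, and $\partial_k\Tc_{l+1}\subset\mu\Tc_l$.

\begin{lemma}\label{classes}
Let $N=\lfloor\varrho\mu/4\pi\rfloor$.
\begin{enumerate}[\rm(i)]
\item There is a $\chi\in\Tc_{2N}$ with $0\le\chi\le1$ and $\chi=1$ on $[-\varrho/2,\varrho/2]^n$.
\item If $a$ is holomorphic with $|a|\le1$ on $\{z\in\C^n\mid\max_k|z_k|\le2\varrho\}$, then $a\Tc_l\subset2^n\Tc_l$ for $l\le2N$.
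\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\varrho/4\pi$, so that $N/R\le\mu$. Let $\chi_1$ be the convolution of $\beta_{N,R}$ with the indicator function of $[-3\varrho/4,3\varrho/4]$. By Lemma \ref{multiplier}, the function $\chi(x)=\chi_1(x_1)\cdots\chi_1(x_n)$ has the properties in (i).

Let $\varphi\in\Tc_l$ and $|\alpha|\le l$. The Leibniz rule and Cauchy's estimates give
$$|\partial^\alpha(a\varphi)|\le\sum_{\gamma\le\alpha}\binom{\alpha}{\gamma}\gamma!\,\varrho^{-|\gamma|}\mu^{|\alpha|-|\gamma|}
\le\mu^{|\alpha|}\sum_\gamma\Big(\frac{l}{\varrho\mu}\Big)^{|\gamma|}.$$
The last sum is at most $2^n$, because $l\le\varrho\mu/2$.
\end{proof}

\section{The analytic inclusion}

\begin{proof}[Proof of Theorem \ref{gauss}]
Put
$$\varrho=\epsilon\delta,\qquad\mu=\varrho|\xi|,\qquad N=\lfloor\varrho\mu/4\pi\rfloor=\lfloor\epsilon^2\delta^2|\xi|/4\pi\rfloor,$$
where $0<\epsilon\le r_0/(2\sqrt n)$ will be fixed below. Let $|Y|\le\varrho/4$, and form the operators $T(\varphi)$ with the polynomial
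$$\Phi(X)=i\xi(X)+|\xi|\,|X-Y|^2.$$
The functions $b_j$ from \eqref{Dj} are then given by
$$b_j(z)=i\sum_k(a_{jk}(z)-\delta_{jk})\xi_k+2|\xi|\sum_ka_{jk}(z)(z_k-Y_k).$$
On the polydisc of Lemma \ref{classes} we thus have $|a_{jk}|\le C_1$ and $|b_j|\le C_1\mu$, with $C_1$ independent of $\epsilon$. It follows that
$$D_j\Tc_{l+1}\subset C_2\,\mu\,\Tc_l\qquad(l<2N),$$
where $C_2=2^n(n+1)C_1$.

Let $A_l=\sup\{\|T(\varphi)\|\mid\varphi\in\Tc_l\}$. For $\varphi\in\Tc_{l+1}$ and $v\in V^\infty$, the hypothesis and \eqref{parts} give
$$\delta|\xi|\,\|T(\varphi)v\|\le\|\nabla_\xi T(\varphi)v\|\le\sqrt n\,C_2\,\epsilon\delta|\xi|\,A_l\|v\|.$$
We fix $\epsilon$ with $\sqrt n\,C_2\epsilon\le\frac12$. As $V^\infty$ is dense, we obtain $A_{l+1}\le\frac12A_l$ for $l<2N$. Moreover $A_0\le CM_\pi$, since $\re\Phi\ge0$. The function $\chi$ of Lemma \ref{classes} therefore satisfies
$$\|T(\chi)\|\le CM_\pi4^{-N}.$$
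Where $\chi(X)\ne1$ we have $|X-Y|\ge\varrho/4$. Hence the operator in the theorem differs from $T(\chi)$ by at most $CM_\pi e^{-\varrho^2|\xi|/16}$ in norm. Both bounds are of the asserted form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi\notin\Cc(d_\pi)$. Since $d_\pi$ is Lipschitz, there is a $\delta\in(0,1]$ with $d_\pi(t\eta)\ge\delta|t\eta|$ for all $\eta$ near $\xi$ and all large $t$. By Theorem \ref{gauss}, every $m_{v,\ell}$ satisfies \eqref{FBI}. As $\Cc(d_\pi)$ is closed, we conclude that $\SSp(\pi)\subset\Cc(d_\pi)$. Together with Proposition \ref{smooth} and the inclusion $\WF(\pi)\subset\SSp(\pi)$ this proves the theorem.
\end{proof}

\begin{rmk}
The exponent in Theorem \ref{gauss} is optimal up to the value of $c$. For $G=\R$, $\pi(x)=e^{i\eta x}$ and $Y=0$ we have $d_\pi(\xi)=|\xi-\eta|$, and the integral equals $\sqrt{\pi/|\xi|}\,e^{-(\xi-\eta)^2/4|\xi|}+O(e^{-r_0^2|\xi|})$ for $|\xi|\ge1$.
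\end{rmk}

\section{Induced representations}

Let $H\subset G$ be closed, let $(\tau,\Kc)$ be a unitary representation of $H$, and put $\pi=\Ind_H^G\tau$. A dense subspace of $\pi$ is formed by the continuous functions $f:G\to\Kc$ with compact support modulo $H$ and
$$f(gh)=\Delta(h)^{1/2}\tau(h)^{-1}f(g),\qquad\Delta(h)=|\det\Ad_{\gf/\hf}(h)|.$$
The group acts by left translation, and $\|f\|^2$ is the integral of the density $\|f(\cdot)\|^2$ over $G/H$.

For $g\in G$ let $H^g=gHg^{-1}$, with Lie algebra $\hf^g$, and let $\tau^g(h)=\tau(g^{-1}hg)$. Then $\pi\simeq\Ind_{H^g}^G\tau^g$. We form $d_{\tau^g}$ with the norm which $\hf^g$ inherits from $\gf$, and put
$$e_\tau(\xi)=\inf_{g\in G}d_{\tau^g}(\xi|_{\hf^g}).$$

\subsection{The lower bound}

\begin{prop}\label{lower}
We have $d_\pi\ge e_\tau-C$, with $C$ independent of $H$ and $\tau$.
\end{prop}

\begin{proof}
By Lemma \ref{weak}(i) it is enough to consider smooth functions $f$ with compact support modulo $H$. Then $f(g)\in\Kc^\infty$, and for $X\in\hf^g$
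$$(d\pi(X)f)(g)=\big(d\tau^g(X)-\tfrac12\tr\ad_{\gf/\hf^g}X\big)f(g).$$
The trace is at most $C|X|$ in absolute value. The sum
$$\sum_j\|((d\pi(X_j)-i\xi_j)f)(g)\|^2$$
does not depend on the orthonormal basis. If we choose one which extends a basis of $\hf^g$, we see that its square root is at least $(e_\tau(\xi)-C)\|f(g)\|$. Integration over $G/H$ completes the proof.
\end{proof}

\subsection{The upper bound}
We say that $H$ has \emph{width} $r>0$ if $|X|\le r$ and $\exp X\in H$ imply $X\in\hf$. Every closed subgroup has some width. We call $H$ \emph{non-collapsing} if its conjugates have a common width.

\begin{prop}\label{upper}
If $H$ has width $r$, then
$$d_\pi(\xi)\le C_r\big(d_\tau(\xi|_\hf)+(1+|\xi|)^{1/2}\big),$$
where $C_r$ depends on $r$ but not otherwise on $H$ or $\tau$.
\end{prop}

\begin{proof}
Let $\sfr$ be the orthogonal complement of $\hf$ in $\gf$. Choose $r_1\le r/3$ so small that $(Z,Y)\mapsto\exp Z\exp Y$ is a diffeomorphism on a neighborhood of $\{|Z|,|Y|\le3r_1\}\subset\sfr\times\hf$. This choice, and the ones which follow, can be made uniformly for all orthogonal decompositions of $\gf$.

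Suppose that $\exp(Z)H=\exp(Z')H$ with $Z,Z'\in\sfr$ of norm at most $r_1$. For small $r_1$ we have $\exp(-Z)\exp Z'=\exp Y$ with $|Y|\le3r_1$. Then $Y\in\hf$, and hence $Z=Z'$. Thus $Z\mapsto\exp(Z)H$ is a chart. For $f$ supported in it,
$$\|f\|^2=\int\|f(\exp Z)\|^2J(Z)\,dZ,$$
and we may assume that $\frac12\le J\le2$. In these coordinates
$$\exp(sX)\exp Z=\exp\big(Z+sP_ZX+O(s^2)\big)\exp\big(sQ_ZX+O(s^2)\big),$$
with uniformly bounded linear maps $P_Z:\gf\to\sfr$ and $Q_Z:\gf\to\hf$ which satisfy $P_Z+Q_Z=1+O(|Z|)$.

Let $\varrho=r_1(1+|\xi|)^{-1/2}$. By rescaling a fixed radial function we get a non-zero $\beta\in C_c^\infty(\sfr)$, supported in $\{|Z|<\varrho\}$, with $\|d\beta\|_{L^2}\le C\varrho^{-1}\|\beta\|_{L^2}$. For a unit vector $w\in\Kc^\infty$ we define a smooth vector $f$, supported in the chart, by
$$f(\exp(Z)h)=\beta(Z)e^{-i\xi(Z)}\Delta(h)^{1/2}\tau(h)^{-1}w.$$
For $|X|=1$ we compute
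\begin{align*}
&e^{i\xi(Z)}\big((d\pi(X)-i\xi(X))f\big)(\exp Z)\\
&\qquad=-(\partial_{P_ZX}\beta)(Z)\,w+\beta(Z)\big(d\tau(Q_ZX)-i\xi(Q_ZX)+O(1+|Z|\,|\xi|)\big)w.
\end{align*}
Hence $\|\nabla_\xi f\|\le C(\varrho^{-1}+1+\varrho|\xi|+\|\nabla_{\xi|_\hf}w\|)\|f\|$. Now take the infimum over $w$.
\end{proof}

\begin{lemma}\label{algebraic}
A subgroup $H$ as in Theorem \ref{induced}{\rm(i)} is non-collapsing.
\end{lemma}

\begin{proof}
Let $\mathbf H\subset\GL(m,\C)$ be the algebraic group, and $k$ the number of its components. Suppose that $|X|\le r$ and $\exp X\in H^g$. Then $X'=\Ad(g^{-1})X$ satisfies $\exp X'\in H$, and its eigenvalues are $O(r)$, uniformly in $g$.

Let $X'=X_s+X_n$ be the Jordan decomposition. Both $\exp X_s$ and $\exp X_n$ belong to $\mathbf H$. The latter is unipotent, so $X_n\in\hf_\C$. The element $\exp(kX_s)$ is conjugate under the identity component of $\mathbf H$ to an element of a fixed maximal torus $\mathbf T$, which we may assume to be diagonal. After this conjugation $kX_s$ is diagonal with entries $O(r)$, being the principal logarithm of a diagonal matrix. Since $\mathbf T$ is closed in the diagonal group, this logarithm lies in the Lie algebra of $\mathbf T$ if $r$ is small. Hence $X'\in\hf$.
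\end{proof}

\subsection{The wave front set}

\begin{theorem}\label{induced general}
For every closed subgroup $H$ and every unitary representation $\tau$ of $H$,
$$\WF(\Ind_H^G\tau)=\SSp(\Ind_H^G\tau)\subset\Cc(e_\tau).$$
Equality holds if $H$ is non-collapsing.
\end{theorem}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{lower}, and apply Proposition \ref{upper} to all pairs $(H^g,\tau^g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induced}]
Decompose $\Kc=\bigoplus_j\Kc_j$ orthogonally into irreducible $\hf$-modules, and write $d\tau=i\lambda_j+\tau'$ on $\Kc_j$. Then $\tau'$ is a representation of $\hf$ whose image $\cf$ is compact. The center of $\cf$ acts on each $\Kc_j$ by scalars of trace zero, so $\cf$ is semisimple. Therefore the spectral radius of $\ad_\cf$ is a norm on $\cf$. As $\cf$ is a subquotient of the $\hf$-module $\gf$, the eigenvalues of $\ad_\cf\tau'(Y)$ are eigenvalues of $\ad_\gf(\Ad(g)Y)$. Thus
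$$\|\tau'(Y)\|\le C_\tau|\Ad(g)Y|\qquad(Y\in\hf,\ g\in G).$$
Consequently, omitting $\tau'$ changes $d_{\tau^g}$ by an amount which is bounded independently of $g$. Without $\tau'$, the number $d_{\tau^g}(\xi|_{\hf^g})$ is the distance from $\xi$ to the union of the affine spaces $\Ad^*(g)\{\eta\mid\eta|_\hf=\lambda_j\}$. Hence $e_\tau-\dist(\cdot,\Oc_\tau)$ is bounded. The inclusion and case (i) now follow from Theorem \ref{induced general} and Lemma \ref{algebraic}.

In case (ii) the set $\Oc_\tau=\Ad^*(G)\hf^\perp$ is a cone, and $\AC(\Oc_\tau)$ is its closure. Let $\xi\in\Ad^*(g)\hf^\perp$. Proposition \ref{upper}, applied to the single subgroup $H^g$, gives $d_\pi(t\xi)=O(t^{1/2})$. Hence $\xi\in\WF(\pi)$.
\end{proof}

\section{Solvable groups}

In this section $G$ is connected, simply connected and solvable. Theorem \ref{orbit} will follow from an estimate which is uniform in the orbit.

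\begin{theorem}\label{uniform}
For all Auslander-Kostant representations $\sigma$ of $G$ and all $\xi\in\gf^*$,
$$\dist(\xi,\Oc_\sigma)-C\le d_\sigma(\xi)\le2\dist(\xi,\Oc_\sigma)+C(1+|\xi|)^{1/2}.$$
\end{theorem}

\subsection{The Auslander-Kostant representations}
We recall the construction from \cite{AK}; see also \cite[Ch.~VIII]{Be}. Let $\lambda\in\gf^*$, and let $\chi$ be a unitary character of the stabilizer $G_\lambda$ with differential $i\lambda|_{\gf_\lambda}$. Put $B(X,Y)=\lambda([X,Y])$. Let $\nf$ be the nilradical, $\nu=\lambda|_\nf$, and $G_\nu$ the stabilizer of $\nu$ in $G$. We write $\nf_\nu=\nf\cap\gf_\nu$.

\begin{enumerate}[(a)]
\item There is a positive polarization $\hf_1\subset\nf_\C$ at $\nu$ which is stable under $G_\nu$. The subalgebras $\df_1=\hf_1\cap\nf$ and $\ef_1=(\hf_1+\overline{\hf_1})\cap\nf$ are $B$-orthogonal complements of each other in $\nf$, and $[\ef_1,\ef_1]\subset\df_1$. The space $W=\ef_1/\df_1$ inherits a Hermitian structure, which $G_\nu$ preserves.

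\item Let $\df_2$ be a maximal $B$-isotropic subspace of $\gf_\nu$. It contains $\gf_\lambda+\nf_\nu$. Since $G$ acts trivially on $\gf/\nf$, it is a $G_\nu$-stable ideal of $\gf_\nu$. The sum $\hf_1+\df_{2,\C}$ is a positive, strongly admissible polarization at $\lambda$. Put $D_1=\exp\df_1$ and $E_1=\exp\ef_1$, and let $D_2$ be generated by $G_\lambda$ and $\exp\df_2$. The groups $D=D_2D_1$ and $E=D_2E_1$ are closed, and $\chi$ extends to a character of $D$ with differential $i\lambda|_\df$. Moreover, the Pukanszky condition holds:
\begin{equation}\label{puk}
\lambda+\ef^\perp\subset\Ad^*(G)\lambda.
\end{equation}

\item Holomorphic induction from $D$ to $E$ gives a unitary representation $\rho$. Its restriction to $E_1$ is the Bargmann-Fock representation on the Fock space of $W$, and the vacuum vector $\Omega$ transforms under $D$ by $\chi$. The representation $\sigma=\Ind_E^G\rho$ is irreducible, and its class depends only on the conjugacy class of $(\lambda,\chi)$. One puts $\Oc_\sigma=\Ad^*(G)\lambda$. If $G$ is of type I, all irreducible unitary representations arise in this way.
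\end{enumerate}

For $X\in\ef=\ef_1+\df_2$ let $z(X)\in W$ be the class of the $\ef_1$-component of $X$, and let $S(X)$ be the endomorphism of $W$ induced by $\ad X$. With a suitable normalization of the Hermitian form, (c) says that
\begin{equation}\label{fock}
d\rho(X)=i\lambda(X)+a^*(z(X))-a(z(X))+d\Gamma(S(X)).
\end{equation}
Here $a^*$ and $a$ are the creation and annihilation operators, and $d\Gamma$ is second quantization. The map $S(X)$ is skew-Hermitian, and its eigenvalues are eigenvalues of $\ad X$. Hence
\begin{equation}\label{Sbound}
\|S(X)\|\le C|X|.
\end{equation}
There is no such uniform bound for $z$.

\begin{lemma}\label{Ewidth}
The group $E$ has width $r_0$.
\end{lemma}

\begin{proof}
Let $|X|\le r_0$ and $\exp X\in E$. The group $E$ normalizes $\df_1$ and fixes $\nu|_{\df_1}$. Now $\ad X$ is a power series without constant term in $\Ad(\exp X)-1$. Hence the functional $B(X,\cdot)|_\nf$ vanishes on $\df_1$. By (a) it equals $B(X',\cdot)|_\nf$ for some $X'\in\ef_1$. Thus $X''=X-X'\in\gf_\nu$.

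As $\gf_\nu$ normalizes $\ef_1$, we have $\exp X\in E_1\exp X''$. So $\exp X''$ belongs to $E\cap G_\nu=D_2(E_1\cap G_\nu)$. This group is $D_2$, because $E_1\cap G_\nu\subset\exp\nf_\nu$. It fixes $\lambda|_{\df_2}$. For $Y\in\df_2$ we have $[X'',Y]\in\nf$, and $B(X'',\nf)=0$. Therefore
$$\lambda(Y)=\lambda(e^{\ad X''}Y)=\lambda(Y)+B(X'',Y).$$
By maximality of $\df_2$ we get $X''\in\df_2$, and hence $X\in\ef$.
\end{proof}

\subsection{Two estimates in the Fock model}

\begin{lemma}\label{focklower}
For $\xi\in\ef^*$ we have $d_\rho(\xi)\ge\dist\big(\xi,\Ad^*(E)\lambda|_\ef\big)$.
\end{lemma}

\begin{proof}
Let $d=d_\rho(\xi)$, and let $(X_j)$ now be an orthonormal basis of $\ef$. The form $\|\nabla_\xi v\|^2+\|v\|^2$ dominates a positive multiple of the form of the number operator, since $z(\ef_1)=W$. Hence a minimizing sequence for $d$ has a subsequence which converges to a unit vector $v$. The Cauchy-Schwarz inequality for the non-negative form $\|\nabla_\xi v\|^2-d^2\|v\|^2$ shows that
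$$-\sum_j\la v,(d\rho(X_j)-i\xi_j)^2u\ra=d^2\la v,u\ra$$
for all smooth vectors $u$. Put $f(g)=\la v,\rho(g)\Omega\ra$ and $L_jf(g)=\frac{d}{ds}\big|_{s=0}f(\exp(-sX_j)g)$. Then $-\sum_j(L_j-i\xi_j)^2f=d^2f$, and consequently
\begin{equation}\label{bochner}
\tfrac12\sum_jL_j^2|f|^2=\sum_j|(L_j-i\xi_j)f|^2-d^2|f|^2.
\end{equation}

The function $|f|$ is defined on $E/D\simeq W$. It is non-zero and vanishes at infinity, being the pointwise norm of a Bargmann transform. Let $g\in E$ be a maximum point. By \eqref{fock},
$$d\rho(Y)\Omega=i\lambda(Y)\Omega+a^*(z(Y))\Omega\qquad(Y\in\ef).$$
Differentiating $|f(g\exp sY)|^2$ we find that $\overline{f(g)}\la v,\rho(g)a^*(z)\Omega\ra$ has real part zero for all $z\in W$. As $z$ can be replaced by $iz$, it vanishes. It follows that
$$L_jf(g)=i\,(\Ad^*(g)\lambda)(X_j)\,f(g).$$
The left side of \eqref{bochner} is non-positive at $g$. Hence $d\ge|\Ad^*(g)\lambda|_\ef-\xi|$.
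\end{proof}

The vacuum need not be a good approximate eigenvector, because $z$ may be large. We therefore average it over a small ball.

\begin{lemma}\label{fockupper}
We have $d_\rho(\lambda|_\ef)\le C(1+|\lambda|)^{1/2}$.
\end{lemma}

\begin{proof}
Diagonalizing $S(X)$ and completing the square in \eqref{fock}, one obtains the usual formula for a displaced oscillator:
$$\la\rho(\exp X)\Omega,\Omega\ra=e^{i\lambda(X)-q(X)},\qquad q(X)=\la h(S(X))z(X),z(X)\ra,$$
where $h(w)=(e^w-1-w)/w^2$. By \eqref{Sbound},
\begin{equation}\label{qbound}
|q(X)-\tfrac12|z(X)|^2|\le C|X|\,|z(X)|^2\qquad(|X|\le r_0).
\end{equation}

Let $\varrho=\epsilon(1+|\lambda|)^{-1/2}$ with a small $\epsilon>0$. The constants below do not depend on $\epsilon$. Choose $\varphi\in C_c^\infty(\ef)$ with support in $\{|X|\le\varrho\}$, such that $0\le\varphi\le1$, $\varphi=1$ for $|X|\le\varrho/2$, and $|d\varphi|\le C/\varrho$. We use \eqref{parts} for the group $E$, with $\xi=\lambda|_\ef$ and $\Phi=i\xi$, and put $v=T(\varphi)\Omega$. By \eqref{Dj},
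\begin{equation}\label{Dphi}
|D_j\varphi|\le C(\varrho^{-1}+\varrho|\lambda|)\le C'\varrho^{-1}.
\end{equation}

For $|X|,|Y|\le\varrho$ let $U=\log(\exp(-Y)\exp X)$ and $s=|z(U)|^2$. If $\psi$ is supported in $\{|X|\le\varrho\}$, then
$$\|T(\psi)\Omega\|^2=\iint\psi(X)\overline{\psi(Y)}K(X,Y)\,dX\,dY,\qquad K(X,Y)=e^{i\lambda(U-X+Y)-q(U)}.$$
We have $|\lambda(U-X+Y)|\le C|\lambda|\varrho^2\le C\epsilon^2$. With \eqref{qbound} we get, for small $\epsilon$,
\begin{equation}\label{Kbound}
|K|\le e^{-s/4},\qquad|K-e^{-s/2}|\le C\epsilon\,e^{-s/4}.
\end{equation}

Put
$$I=\varrho^{\dim\ef}\int_{|U|\le3\varrho}e^{-|z(U)|^2/4}\,dU.$$
For fixed $Y$ the map $X\mapsto U$ has Jacobian between $\frac12$ and $2$, and it maps $\{|X|\le\varrho\}$ into $\{|U|\le3\varrho\}$. If $|Y|\le\varrho/8$, the image of $\{|X|\le\varrho/2\}$ contains $\{|U|\le\varrho/4\}$. Hence
$$\iint_{|X|,|Y|\le\varrho}e^{-s/4}\le CI$$
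and
$$\iint\varphi(X)\varphi(Y)e^{-s/2}\ge c\varrho^{\dim\ef}\int_{|U|\le\varrho/4}e^{-|z(U)|^2/2}\,dU\ge c'I.$$
In the last step we replaced $U$ by $U/12$ and used that $z$ is linear. From \eqref{Dphi} and \eqref{Kbound} we conclude that
$$\|v\|^2\ge(c'-C\epsilon)I,\qquad\|\nabla_\xi v\|^2\le C\varrho^{-2}I.$$
It remains to fix $\epsilon$ with $C\epsilon\le c'/2$.
\end{proof}

\subsection{Proof of the orbit formula}

\begin{proof}[Proof of Theorem \ref{uniform}]
Conjugation by $g\in G$ turns the data for $\lambda$ into data for $\Ad^*(g)\lambda$, and $(E,\rho)$ into $(E^g,\rho^g)$. So Lemma \ref{focklower} and \eqref{puk} give
$$d_{\rho^g}(\xi|_{\ef^g})\ge\dist\big(\xi,\Ad^*(gE)(\lambda+\ef^\perp)\big)\ge\dist(\xi,\Oc_\sigma).$$
The first inequality of the theorem follows from Proposition \ref{lower}.

Every point $\lambda\in\Oc_\sigma$ can be used in the construction of $\sigma$. Hence Proposition \ref{upper} and Lemmas \ref{Ewidth} and \ref{fockupper} show that $d_\sigma(\lambda)\le C(1+|\lambda|)^{1/2}$ on $\Oc_\sigma$. Since $d_\sigma$ is Lipschitz,
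$$d_\sigma(\xi)\le|\xi-\lambda|+C(1+|\xi|+|\xi-\lambda|)^{1/2}\le2|\xi-\lambda|+C'(1+|\xi|)^{1/2}.$$
Taking the infimum over $\lambda$ we obtain the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $\Oc=\bigcup_{\sigma\in\supp\pi}\Oc_\sigma$. By Lemma \ref{weak}(ii), the inequalities of Theorem \ref{uniform} hold with $d_\pi$ and $\Oc$ in place of $d_\sigma$ and $\Oc_\sigma$. Thus $\Cc(d_\pi)=\AC(\Oc)$, and Theorem \ref{main} applies.
\end{proof}

\appendix

\section{Two applications to matrix coefficients}\label{appA}

Let $\pi$ be a Banach representation of a Lie group $G$. In the following statements the hypothesis concerns only the smooth wave front set.

\begin{prop}
Let $F$ be a real valued analytic function near $g\in G$, and define $\xi(X)=\frac{d}{ds}\big|_{s=0}F(g\exp sX)$. Assume that $\xi\notin\WF(\pi)\cap-\WF(\pi)$. Then a matrix coefficient of $\pi$ which vanishes on $\{F>F(g)\}$ vanishes near $g$.
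\end{prop}

\begin{proof}
In the chart $X\mapsto g\exp X$ the matrix coefficient is one of the functions $m_{v,\ell}$. If $0$ were in its support, both $\xi$ and $-\xi$ would belong to $\SSp_0(m_{v,\ell})$ by \cite[Th.~8.5.6]{Ho}. This contradicts Theorem \ref{main}.
\end{proof}

The next result should be compared with \cite[Lemma 4.1]{GKKS}, by which the $K$-analytic vectors of a Harish-Chandra module are analytic.

\begin{prop}
Let $H\subset G$ be a Lie subgroup with $\WF(\pi)\cap\hf^\perp=\{0\}$. Then every vector which is analytic for $H$ is analytic for $G$.
\end{prop}

\begin{proof}
Let $v$ be analytic for $H$, and let $\sfr$ be a complement of $\hf$. The function $\ell(\pi(\exp Z\exp Y)v)$ on $\sfr\times\hf$ extends holomorphically in $Y$, uniformly for small $Z$. A shift of the contour in $Y$ proves \eqref{FBI} in these coordinates whenever $\xi|_\hf\ne0$. Hence $\SSp_0(m_{v,\ell})\subset\hf^\perp$. By Theorem \ref{main} this set is empty, so $m_{v,\ell}$ is analytic near $0$.

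Let $F_k$ be the set of $\ell\in V'$ for which $m_{v,\ell}$ extends holomorphically from the real to the complex ball of radius $1/k$, with bound $k$. These sets are convex, balanced and, by Montel's theorem, closed. They cover $V'$, so one of them is a neighborhood of $0$. Thus $X\mapsto\pi(\exp X)v$ extends to a holomorphic map into $V''$, whose Taylor coefficients lie in the closed subspace $V$.
\end{proof}

\section{Two examples}\label{appB}

\subsection{Whittaker characters}
Let $G=\SL(2,\R)$, let $H$ be the upper unipotent subgroup, and identify $\gf^*$ with $\gf$ by the trace form. Choose the character $\tau$ so that the extensions of $-i\,d\tau$ are the matrices with lower left entry $1$. Then $\Oc_\tau$ consists of the $Y\in\gf$ for which the quadratic form $x\mapsto\det(x,Yx)$ takes a positive value. By Theorem \ref{induced}, the cone $\WF(\Ind_H^G\tau)$ is the complement of one open half of the elliptic cone. On the other hand $\WF(\tau)=\{0\}$, and $\overline{\Ad^*(G)\hf^\perp}$ misses both open halves.

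\subsection{A collapsing subgroup}
Let $G=\R_{>0}\ltimes\R^2$, with $\R_{>0}$ acting by dilations. Let $H=\R\times\Z$ and $\tau(x,y)=e^{ix}$. If $(\eta_1,\eta_2)$ denotes the restriction of $\eta\in\gf^*$ to $\R^2$, then $\AC(\Oc_\tau)=\{\eta_1\ge0\}$.

By induction in stages, $\Ind_H^G\tau$ is the direct sum of the irreducible representations with orbits $\{\eta_1>0,\ \eta_2=2\pi k\eta_1\}$ for $k\in\Z$. By Lemma \ref{weak} and Theorems \ref{main} and \ref{uniform}, its wave front set is the closure of the union of these half planes, which is nowhere dense. So the inclusion in Theorem \ref{induced} can be strict when neither (i) nor (ii) holds.

\end{document}
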